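\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[Uniform bounds for $F$-jumping numbers]{Uniform bounds for $F$-jumping numbers in arbitrarily many variables}
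\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blickle, Musta\c{t}\u{a} and Smith showed that, in a fixed characteristic, the $F$-jumping numbers of ideals generated in bounded degree in a fixed number of variables form a discrete set.
We prove that the set remains discrete when the number of variables is unbounded, and that the number of jumps of one ideal in a bounded interval is controlled by the degree alone.
We also bound the Hartshorne--Speiser--Lyubeznik numbers of an affine algebra in terms of only the number and the degrees of its equations.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of a system of polynomials admit bounds in which the number of variables does not appear.
The model for such results is Stillman's conjecture on projective dimension, proved by Ananyan and Hochster (\cite{AH20}).
Erman, Sam and Snowden took up the general problem of deciding which invariants behave in this way, and solved it for those that are upper semicontinuous in flat families and unchanged by adjoining a variable (\cite{ESS21}).

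In characteristic $p>0$, the singularities of an ideal $\fa$ are measured by the test ideals $\tau(\fa^t)$ of Hara and Yoshida (\cite{HY03}).
The values of $t$ at which they change are the \textit{$F$-jumping numbers} of $\fa$, and these include the $F$-pure thresholds of $\fa$ at all points of its zero locus.
The basic finiteness theorem is the following.

\begin{thm}[\cite{BMS08}]\label{intro BMS}
Given positive integers $n,d,C$, there is an integer $e$ with the following property.
If $c \le C$ is an $F$-jumping number of an ideal of $k[x_1,\dots,x_n]$ generated in degree at most $d$, then $p^e(p^j-1)c \in \Z$ for some $1 \le j \le e$.
\end{thm}

The proof counts polynomials of bounded degree, so the resulting $e$ grows with $n$.
The same is true of the accompanying bound on the number of jumps, and the bound of \cite{KLZ11} for isolated singularities involves the colength of the Jacobian ideal.
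Let $\JJ_{d,p} \subseteq \R$ be the set of $F$-jumping numbers of all ideals generated in degree at most $d$, in any number of variables, over all $F$-finite fields of characteristic $p$.
For test ideals, we formulate the Stillman problem as follows.

\begin{ques}\label{question}
Is $\JJ_{d,p}$ free of accumulation points?
Can the constant in Theorem \ref{intro BMS}, and the number of $F$-jumping numbers in $(0,C]$, be bounded independently of $n$?
\end{ques}

In characteristic zero, de Fernex, Ein and Musta\c{t}\u{a} showed that if an ideal generated by forms of degree $d$ has log canonical threshold $c$, then the locus where the threshold is attained has codimension at most $cd$ (\cite{dFEM03}).
Thus the threshold can be seen in a local ring of bounded dimension.
This fails in characteristic $p$, where a polynomial of degree $p+1$ can have a jump supported in arbitrarily large codimension (Example \ref{Frobenius form}).
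Related lower bounds for $F$-pure thresholds are due to Takagi and Watanabe (\cite{TW04}) and to Baily (\cite{Bai25}).
The smallest jump of a homogeneous ideal can also be approached by general hyperplane sections, as in the work of Baily, and we claim no novelty for that special case.

We answer Question \ref{question} affirmatively for all jumps, with no restriction on the number of generators.

\begin{thm}[Theorems \ref{denominator} and \ref{count}]\label{intro main}
Given positive integers $d,C$, there are integers $e$ and $N$, depending only on $d$ and $C$, with the following property.
Let $k$ be an $F$-finite field of characteristic $p$, let $n$ be arbitrary, and let $\fa \subseteq k[x_1,\dots,x_n]$ be a non-zero ideal generated in degree at most $d$.
\begin{enumerate}
\item[$(1)$] Every $F$-jumping number $c \le C$ of $\fa$ satisfies $p^e(p^j-1)c \in \Z$ for some $1 \le j \le e$.
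\item[$(2)$] If $k$ is perfect, then $\fa$ has at most $N$ $F$-jumping numbers in $(0,C]$.
\end{enumerate}
In particular, $\JJ_{d,p}$ has no accumulation point in $\R$.
\end{thm}

The constant $e$ is explicit.
The main ingredient is that Frobenius roots are stable under changes made in large codimension (Proposition \ref{stability}).
Because of this, a jump $c$ that cannot be seen in bounded codimension becomes visible there once $c$ is multiplied by a bounded power of $p$.
The same stability gives the following result, which we use to bound the number of generators.

\begin{thm}[Theorem \ref{determinacy}]\label{intro determinacy}
Let $\fa,\fb \subseteq k[x_1,\dots,x_n]$ be non-zero ideals generated in degree at most $d$, and let $t \ge 0$.
If $\fa$ and $\fb$ have the same integral closure at every prime of height at most $td$, then $\tau(\fa^t)=\tau(\fb^t)$.
\end{thm}

We then turn to the Frobenius action on local cohomology.
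The \textit{Hartshorne--Speiser--Lyubeznik number} of a local ring $(A,\mathfrak{n})$ is the least $e$ such that $F^e$ kills every element of $\bigoplus_i H^i_{\mathfrak{n}}(A)$ that is killed by some power of $F$.
A closely related invariant is the \textit{level} of a non-zero polynomial $f \in S=k[x_1,\dots,x_n]$.
This is the least $e$ such that some operator in $\mathrm{End}_{S^{p^e}}(S)$ sends $1/f$ to $1/f^p$ (\cite{AMBL05}, \cite{BDV15}).
The bound on the level that comes from \cite{AMBL05} depends on $n$.
So does the bound of Musta\c{t}\u{a} and Zhang on the Hartshorne--Speiser--Lyubeznik numbers of a hypersurface reduced modulo large primes (\cite{MZ13}).
We obtain bounds that depend on neither $n$ nor $p$.

\begin{thm}[Corollary \ref{level} and Theorem \ref{HSL}]\label{intro HSL}
Let $S$ be a polynomial ring over an $F$-finite field.
\begin{enumerate}
\item[$(1)$] A polynomial of degree $d \ge 1$ has level $O(4^d)$, with an absolute implied constant.
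\item[$(2)$] If $I \subseteq S$ is generated by $m$ polynomials of degree at most $d$, then the Hartshorne--Speiser--Lyubeznik numbers of the local rings of $S/I$ are bounded in terms of $m$ and $d$ only.
\end{enumerate}
\end{thm}

\begin{convention}
The letter $k$ denotes a field of characteristic $p>0$ with $[k:k^p]<\infty$, the letter $q$ denotes a power of $p$, and $S=k[x_1,\dots,x_n]$.
Polynomials need not be homogeneous, and a homogeneous one is called a form.
The degree of a vector or a matrix over $S$ is the largest degree of its entries.
\end{convention}

\section{Preliminaries}

\subsection{Frobenius roots}

For a vector or matrix $v$ over $S$, let $v^{[q]}$ be the result of raising each entry to the $q$-th power.
For a submodule $N \subseteq S^b$, let $N^{[q]}$ be the submodule generated by the $v^{[q]}$ with $v \in N$.

\begin{defn}[\cite{BMS08}, \cite{KZh14}]
The \emph{Frobenius root} $M^{[1/q]}$ of a submodule $M \subseteq S^b$ is the smallest submodule $N \subseteq S^b$ with $M \subseteq N^{[q]}$.
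\end{defn}

To compute it, take any basis $\{\mu\}$ of $S$ over $S^q$ and write $v=\sum_\mu \mu\, v_\mu^{[q]}$.
Then $M^{[1/q]}$ is generated by the $v_\mu$, as $v$ runs through a set of generators of $M$.
One such basis consists of the elements $\lambda x^\alpha$, where $\lambda$ runs through a basis of $k$ over $k^q$ and $0 \le \alpha_i<q$.
The next lemma is immediate from this description.

\begin{lem}\label{root basic}
Let $M \subseteq S^b$ be a submodule.
\begin{enumerate}
\item[$(1)$] If $M$ is generated in degree at most $D$, then $M^{[1/q]}$ is generated in degree at most $D/q$.
\item[$(2)$] We have $(M^{[1/q]})^{[1/q']}=M^{[1/qq']}$, and $(G^{[q]}M)^{[1/q]}=GM^{[1/q]}$ for every $b \times b$ matrix $G$.
\item[$(3)$] Frobenius roots commute with sums, with localization, with adjoining a variable, and with extensions between perfect ground fields.
\end{enumerate}
\end{lem}

\subsection{Test ideals}

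\begin{defn}[\cite{BMS08}]
Let $\fa \subseteq S$ be a non-zero ideal and let $t \ge 0$.
The ideals $(\fa^{\lceil tq \rceil})^{[1/q]}$ increase with $q$, and their eventual value is the \emph{test ideal} $\tau(\fa^t)$.
A number $c>0$ is an \emph{$F$-jumping number} of $\fa$ if $\tau(\fa^t) \ne \tau(\fa^c)$ for all $t<c$.
\end{defn}

\begin{lem}[{\cite[Sections 2 and 3]{BMS08}}]\label{test basic}
Let $\fa \subseteq S$ be a non-zero ideal generated by $m$ polynomials of degree at most $d$.
\begin{enumerate}
\item[$(1)$] The ideal $\tau(\fa^t)$ decreases with $t$, and $\tau(\fa^{t+\epsilon})=\tau(\fa^t)$ for all small $\epsilon>0$.
\item[$(2)$] The ideal $\tau(\fa^t)$ is generated in degree at most $td$.
\item[$(3)$] If $t \ge m$, then $\tau(\fa^t)=\fa\,\tau(\fa^{t-1})$.
\item[$(4)$] We have $\tau(\fa^t)=\tau(\fa^{qt})^{[1/q]}$.
\end{enumerate}
\end{lem}

\begin{eg}\label{Frobenius form}
Let $f=\sum_{i=1}^l x_i^py_i$.
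For principal ideals, $\tau(f^{a/q})=(f^a)^{[1/q]}$ by \cite[Lemma 2.1]{BMS09}.
Hence $\tau(f^{1/p})=(x_1,\dots,x_l)$.
The form $f^{q/p-1}$ contains the monomial $(x_1^py_1)^{q/p-1}$, all of whose exponents are less than $q$.
Therefore the homogeneous ideal $\tau(f^t)$ is the unit ideal for $t<1/p$, and the jump at $1/p$ is supported in codimension $l$.
\end{eg}

\subsection{Linear equations over polynomial rings}

We use the classical bounds of Hermann.

\begin{thm}[{\cite{Her26}, see \cite[Section 3]{Asc04}}]\label{Hermann}
Let $K$ be a field.
Let $A$ be a matrix with $b$ rows and $h$ a column vector of length $b$, both over $K[z_1,\dots,z_r]$ and of degree at most $D$, where $D \ge 1$.
If $Ay=h$ has a polynomial solution, then it has one of degree at most $(2bD)^{2^r}$.
Moreover, the kernel of $A$ is generated in degree at most $(2bD)^{2^r}$.
\end{thm}

For a subset $T \subseteq \{1,\dots,n\}$, set
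\[
P_T:=k[x_i \mid i \notin T], \qquad K_T:=\mathrm{Frac}(P_T), \qquad S_T:=K_T[x_i \mid i \in T].
\]
Thus $S_T$ is the localization of $S$ at the non-zero elements of $P_T$.

\begin{defn}
Two submodules $M,M' \subseteq S^b$ \emph{agree in codimension $r$} if $M_\p=M'_\p$ for every prime $\p \subseteq S$ of height at most $r$.
\end{defn}

\begin{lem}\label{slices}
The submodules $M$ and $M'$ agree in codimension $r$ if and only if $MS_T=M'S_T$ whenever $|T| \le r$.
\end{lem}

\begin{proof}
Every prime of $S_T$ has height at most $|T|$, which gives one implication.
Conversely, let $\p$ have height at most $r$.
Choose $T$ so that the $x_i$ with $i \notin T$ form a transcendence basis of $\mathrm{Frac}(S/\p)$ over $k$.
Then $|T| \le r$ and $S_\p$ is a localization of $S_T$.
\end{proof}

For integers $r \ge 0$ and $b,D \ge 1$, we put
\[
B(r,b,D):=bD\binom{r+D+(2bD)^{2^r}}{r}.
\]

\begin{lem}\label{Cramer}
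Let $M \subseteq S^b$ be generated in degree at most $D$, and let $h \in S^b$ have degree at most $D$.
If $|T| \le r$ and $h \in MS_T$, then $\Delta h \in M$ for some non-zero $\Delta \in P_T$ of degree at most $B(r,b,D)$.
\end{lem}

\begin{proof}
We may assume that $h \ne 0$.
Let $h_1,\dots,h_l$ be generators of $M$ of degree at most $D$.
By Theorem \ref{Hermann}, we have $h=\sum a_ih_i$ with $a_i \in S_T$ of degree at most $(2bD)^{2^r}$ in the variables indexed by $T$.
Compare the coefficients of the monomials in these variables.
This gives a solvable linear system over $K_T$ for the coefficients of the $a_i$.
It has at most $B(r,b,D)/D$ equations, and all its entries are elements of $P_T$ of degree at most $D$.

Let $\Delta$ be a non-zero minor of maximal size of the coefficient matrix.
Then $\deg \Delta \le B(r,b,D)$.
By Cramer's rule the system has a solution with entries in $\Delta^{-1}P_T$, so $\Delta h \in M$.
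\end{proof}

\section{Stability of Frobenius roots}

Let $\m=(x_1,\dots,x_n)$.
The socle of $S/\m^{[q]}$ lies in degree $n(q-1)$, so an element of $S/\m^{[q]}$ of small degree cannot be killed by a small power of $\m$.
This observation is a standard tool for graded isolated singularities (see for example \cite{BS15}).
We need a version in which $\m$ is replaced by an arbitrary submodule and $n$ plays no role.

\begin{lem}\label{colon}
Let $N \subseteq S^b$ be any submodule, let $r,B \ge 0$ be integers with $B<q$, and let $g \in S^b$ satisfy
\[
\deg g<(r+1)(q-B).
\]
Suppose that for each $T$ with $|T| \le r$, there is a non-zero $\Delta \in P_T$ of degree at most $B$ with $\Delta g \in N^{[q]}$.
Then $g \in N^{[q]}$.
\end{lem}

\begin{proof}
Order the monomials $x^\gamma \mathbf{e}_i$ of $S^b$ first by the graded lexicographic order on $x^\gamma$, and then by $i$.
Let $v_1,\dots,v_l$ be a Gr\"obner basis of $N$.
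Raising the standard representations of their $S$-pairs to the $q$-th power, we see from Buchberger's criterion that $v_1^{[q]},\dots,v_l^{[q]}$ is a Gr\"obner basis of $N^{[q]}$.
Hence $\ini(N^{[q]})$ is generated by monomials of the form $x^{q\mu}\mathbf{e}_i$.

Suppose that $g \notin N^{[q]}$.
Replacing $g$ by its normal form modulo $N^{[q]}$ does not raise its degree and preserves the hypothesis.
We may therefore assume that $\ini(g) \notin \ini(N^{[q]})$.
Write
\[
\ini(g)=x^{q\beta+\alpha}\mathbf{e}_i \quad \text{with } 0 \le \alpha_j<q,
\]
and let $T:=\{j \mid \alpha_j \ge q-B\}$.
Since $|T|(q-B) \le \deg g$, we have $|T| \le r$.

Take $\Delta$ for this $T$, and write $\ini(\Delta)=x^\gamma$.
We have $\gamma_j=0$ for $j \in T$, and $\gamma_j \le B$ for $j \notin T$.
In both cases $\alpha_j+\gamma_j<q$.
Since $\Delta g \in N^{[q]}$, the monomial $x^{q\beta+\alpha+\gamma}\mathbf{e}_i$ is divisible by some $x^{q\mu}\mathbf{e}_i \in \ini(N^{[q]})$.
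This forces $\mu_j \le \beta_j$ for all $j$.
Then $x^{q\mu}\mathbf{e}_i$ divides $\ini(g)$, a contradiction.
\end{proof}

\begin{prop}\label{stability}
Let $M \subseteq M' \subseteq S^b$ be submodules that are generated in degree at most $D$ and agree in codimension $r$.
Let $G$ be a $b \times b$ matrix of degree at most $\delta$, where $\delta \ge 0$.
If
\[
\delta+D<(r+1)\bigl(q-B(r,b,D)\bigr),
\]
then $(GM)^{[1/q]}=(GM')^{[1/q]}$.
\end{prop}

\begin{proof}
Set $N:=(GM)^{[1/q]}$, and let $h \in M'$ have degree at most $D$.
For each $T$ with $|T| \le r$, Lemmas \ref{slices} and \ref{Cramer} give a non-zero $\Delta \in P_T$ of degree at most $B(r,b,D)$ with $\Delta h \in M$.
Then $\Delta Gh \in GM \subseteq N^{[q]}$.
By Lemma \ref{colon}, we have $Gh \in N^{[q]}$.
Thus $(GM')^{[1/q]} \subseteq N$, and the other inclusion is clear.
\end{proof}

\begin{thm}[Theorem \ref{intro determinacy}]\label{determinacy}
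Let $\fa,\fb \subseteq S$ be non-zero ideals generated in degree at most $d$, where $d \ge 1$, and let $t \ge 0$.
Suppose that $\fa_\p$ and $\fb_\p$ have the same integral closure for every prime $\p$ of height at most $td$.
Then $\tau(\fa^t)=\tau(\fb^t)$.
\end{thm}

\begin{proof}
By comparing both ideals with their sum, we may assume that $\fb \subseteq \fa$.
Set $r:=\lfloor td \rfloor$.
For each of the finitely many $T$ with $|T| \le r$, the ideal $\fb S_T$ is a reduction of $\fa S_T$.
Hence there is an integer $l \ge 0$ such that $\fb\fa^l$ and $\fa^{l+1}$ agree in codimension $r$.
Set $B:=B(r,1,(l+1)d)$.

By Lemma \ref{test basic} (1), we can choose $t'>t$ with $t'd<r+1$ and $\tau(\fa^{t'})=\tau(\fa^t)$.
Put $a:=\lceil t'q \rceil$.
For $q$ large we have
\[
(\fa^a)^{[1/q]}=\tau(\fa^t), \qquad a-l>tq, \qquad ad<(r+1)(q-B).
\]
Let $0 \le j \le a-l-1$.
Apply Proposition \ref{stability} to $\fb\fa^l \subseteq \fa^{l+1}$, with $G$ running through generators of $\fb^j\fa^{a-j-l-1}$ of degree at most $(a-l-1)d$.
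Summing over $G$, we obtain
\[
(\fb^j\fa^{a-j})^{[1/q]}=(\fb^{j+1}\fa^{a-j-1})^{[1/q]}.
\]
Combining these equalities for all $j$ gives
\[
\tau(\fa^t)=(\fb^{a-l}\fa^l)^{[1/q]} \subseteq (\fb^{\lceil tq \rceil})^{[1/q]} \subseteq \tau(\fb^t).
\]
The reverse inclusion holds because $\fb \subseteq \fa$.
\end{proof}

The height $td$ cannot be lowered, as one sees from $\fa=(x_1,\dots,x_r)^d$, $\fb=S$ and $t=r/d$.
For general $\fa$, the case $\fb=S$ says that the $F$-pure threshold is at least $\mathrm{ht}(\fa)/d$, which is the inequality of \cite{TW04}.

\begin{cor}\label{few generators}
Suppose that $k$ is infinite.
Let $d,C$ be positive integers, and let $\fa \subseteq S$ be a non-zero ideal generated in degree at most $d$.
Then there is a non-zero ideal $\fb \subseteq \fa$, generated by $Cd+1$ polynomials of degree at most $d$, such that $\tau(\fb^t)=\tau(\fa^t)$ for all $t \le C$.
\end{cor}

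\begin{proof}
Let $\pi:Y \to \mathbb{A}^n_k$ be the blow-up of $\fa$.
The elements of $\fa$ of degree at most $d$ generate the line bundle $\fa\mathcal{O}_Y$.
Hence $Cd+1$ general such elements, viewed as sections of this line bundle, have a common zero locus $Z$ that is empty or of dimension at most $n-Cd-1$.
Let $\fb$ be the ideal that they generate.
Over the complement of the closed set $\pi(Z)$ we have $\fb\mathcal{O}_Y=\fa\mathcal{O}_Y$, so $\fb$ is a reduction of $\fa$ there.
This complement contains every prime of height at most $Cd$, and Theorem \ref{determinacy} applies.
\end{proof}

\section{Bounds for $F$-jumping numbers}

\begin{defn}
Let $\fa \subseteq S$ be a non-zero ideal and let $T \subseteq \{1,\dots,n\}$.
A number $c>0$ is a \emph{$T$-jump} of $\fa$ if $\tau(\fa^t)S_T \ne \tau(\fa^c)S_T$ for all $t<c$.
\end{defn}

The following lemma is the argument of \cite[Section 3]{BMS08}, carried out in $S_T$.

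\begin{lem}\label{T jumps}
Let $\fa$ be a non-zero ideal generated by $m$ polynomials of degree at most $d$.
Suppose that $|T| \le r$, and set $L:=\binom{r+md}{r}$.
Then every $T$-jump $c$ of $\fa$ satisfies $p^L(p^j-1)c \in \Z$ for some $1 \le j \le L$.
\end{lem}

\begin{proof}
For $t \le m$, the ideal $\tau(\fa^t)S_T$ is generated by its intersection with the space of polynomials of degree at most $md$ in $S_T$.
This space has dimension at most $L$ over $K_T$, so there are at most $L$ $T$-jumps in $(0,m]$.

If $c$ is a $T$-jump, then so is $pc$, by Lemma \ref{test basic} (4) and Lemma \ref{root basic} (3).
If $c>m$ is a $T$-jump, then so is $c-1$, by Lemma \ref{test basic} (3).
Hence each of $c,pc,\dots,p^Lc$ is congruent modulo $\Z$ to a $T$-jump in $(0,m]$.
Two of these $L+1$ numbers are therefore congruent to each other.
\end{proof}

\begin{thm}[Theorem \ref{intro main} (1)]\label{denominator}
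Let $d,C$ be positive integers.
Set
\[
r:=Cd, \qquad D:=(r+1)d, \qquad L:=\binom{r+D}{r},
\]
and let $e_0$ be an integer with $2^{e_0}>D+(r+1)B(r,1,D)$.
If $\fa \subseteq S$ is a non-zero ideal generated in degree at most $d$, and $c \le C$ is an $F$-jumping number of $\fa$, then
\[
p^{e_0+L}(p^j-1)c \in \Z \quad \text{for some } 1 \le j \le L.
\]
\end{thm}

\begin{proof}
If $k$ is finite, we may replace it by its algebraic closure by Lemma \ref{root basic} (3).
By Corollary \ref{few generators}, we may then assume that $\fa$ is generated by $m:=r+1$ polynomials of degree at most $d$.
Set
\[
q:=p^{e_0}, \qquad a:=\max\{0,\lceil qc \rceil-m\}, \qquad c':=qc-a.
\]
Then $0<c' \le m$, and $c'>m-1$ if $a>0$.
By Lemma \ref{test basic} (3) and (4), for all $t \le c$ sufficiently close to $c$ we have
\begin{equation}\label{shift}
\tau(\fa^t)=\bigl(\fa^a\,\tau(\fa^{qt-a})\bigr)^{[1/q]}.
\end{equation}

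We claim that $c'$ is a $T$-jump for some $T$ with $|T| \le r$.
Suppose that it is not.
As there are finitely many $T$, Lemma \ref{slices} shows that the ideals $\tau(\fa^{c'}) \subseteq \tau(\fa^{qt-a})$ agree in codimension $r$ for $t<c$ close to $c$.
Both are generated in degree at most $md=D$.
The ideal $\fa^a$ is generated in degree at most $ad \le qr$, and the choice of $e_0$ gives
\[
qr+D<(r+1)\bigl(q-B(r,1,D)\bigr).
\]
Apply Proposition \ref{stability} with $G$ running through the generators of $\fa^a$.
By \eqref{shift}, we obtain $\tau(\fa^t)=\tau(\fa^c)$.
This contradicts the assumption on $c$, and the claim follows.

Lemma \ref{T jumps} now gives $p^L(p^j-1)c' \in \Z$ for some $1 \le j \le L$.
Since $c' \equiv p^{e_0}c$ modulo $\Z$, the proof is complete.
\end{proof}

Theorem \ref{denominator} bounds the number of jumps in $(0,C]$ in terms of $d$, $C$ and $p$.
To remove $p$ from this bound, we treat the primes $p>d$ by another method.

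The \emph{strength} of a form of positive degree is the least number of products of two forms of positive degree needed to express it as a sum.
It is $0$ for the zero form and infinite for a non-zero linear form.
The \emph{collective strength} of $g_1,\dots,g_s$ is the least strength of a non-trivial linear combination of some $g_i$ having the same degree.

\begin{thm}[Kazhdan--Ziegler, \cite{KZi20}]\label{universality}
Given $s,d,l$, there is an integer $\rho$ with the following property.
Let $k$ be algebraically closed of characteristic $p>d$, and let $g_1,\dots,g_s \in S$ be forms of degrees $2 \le d_i \le d$ and of collective strength at least $\rho$.
For any forms $h_i \in k[z_1,\dots,z_l]$ of degrees $d_i$, some linear substitution $S \to k[z_1,\dots,z_l]$ sends each $g_i$ to $h_i$.
\end{thm}

In \cite{KZi20} the substitution is affine, and the hypothesis concerns the rank of the polarizations.
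For $p>d$ this rank is at least the strength, and taking top degree parts gives the statement above.

\begin{thm}[Theorem \ref{intro main} (2)]\label{count}
Given positive integers $d,C$, there is an integer $N$ such that, whenever $k$ is perfect, a non-zero ideal $\fa \subseteq S$ generated in degree at most $d$ has at most $N$ $F$-jumping numbers in $(0,C]$.
\end{thm}

\begin{proof}
Theorem \ref{denominator} handles the finitely many primes $p \le d$, so let $p>d$.
We may assume that $k$ is algebraically closed.
By Corollary \ref{few generators}, we may also assume that $\fa=(f_1,\dots,f_m)$ with $m=Cd+1$.
Homogenize each $f_i$ to degree $d$ with a new variable $x_0$.
After inverting $x_0$, the resulting ideal is the extension of $\fa$ to a Laurent polynomial ring over $S$.
By Lemma \ref{root basic} (3), its $F$-jumping numbers include those of $\fa$.
We may therefore assume that the $f_i$ are forms of degree $d$.

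Choose $\rho(s)$ so that $\rho(s)-s$ works in Theorem \ref{universality} for any collection of at most $s$ forms, with $l=sd$.
We apply the usual regularization procedure (cf.~\cite{AH20}), starting from the list $f_1,\dots,f_m$.
If the current list has $s$ members and collective strength less than $\rho(s)$, we replace one member by at most $2\rho(s)$ forms of smaller positive degree, without shrinking the algebra generated by the list.
The vector counting the members of degrees $d,d-1,\dots,1$ decreases lexicographically, and it has only finitely many possible successors.
By K\"onig's lemma, the number of steps is bounded in terms of $m$ and $d$.
We arrive at forms $g_1,\dots,g_s$ of collective strength at least $\rho(s)$ with $f_i \in k[g_1,\dots,g_s]$, where $s$ is bounded in terms of $d$ and $C$.

We claim that
\begin{equation}\label{Fedder}
(g_1\cdots g_s)^{q-1} \notin \m^{[q]} \quad \text{for every } q.
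\end{equation}
The linear forms among the $g_i$ are linearly independent, so we may take them to be variables.
It is enough to prove the same assertion for the other $g_i$ after setting these variables equal to zero.
This lowers the collective strength by at most $s$.
By Theorem \ref{universality}, a linear substitution sends the remaining forms to squarefree monomials in pairwise disjoint sets of variables.
It maps $\m^{[q]}$ into $(z_1^q,\dots,z_l^q)$, and \eqref{Fedder} follows.

Define $\phi:k[y_1,\dots,y_s] \to S$ by $\phi(y_i)=g_i$.
By \eqref{Fedder}, the induced map
\[
k[y_1,\dots,y_s]/(y_1^q,\dots,y_s^q) \to S/\m^{[q]}
\]
is non-zero on the one-dimensional socle, so it is injective.
By the graded Nakayama lemma, the products $g^\beta$ with $0 \le \beta_i<q$ form part of a basis of $S$ over $S^q$.
Computing Frobenius roots in this basis, we find that $(\phi(I)S)^{[1/q]}=\phi(I^{[1/q]})S$ for every ideal $I \subseteq k[y_1,\dots,y_s]$.

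We have $\fa=\phi(\fc)S$ for an ideal $\fc$ generated in degree at most $d$.
It follows that $\tau(\fa^t)=\phi(\tau(\fc^t))S$ for all $t$.
By Lemma \ref{test basic} (2), the chain of ideals $\tau(\fc^t)$ with $t \le C$ has at most $\binom{s+Cd}{s}$ jumps.
\end{proof}

\section{Frobenius actions on local cohomology}

\begin{prop}\label{chain}
Let $b,D$ be positive integers, and let $U$ be a $b \times b$ matrix over $S$ of degree at most $(p-1)D$.
Define submodules of $S^b$ by
\[
M_0:=S^b, \qquad M_{e+1}:=(UM_e)^{[1/p]}.
\]
Set $L:=b\binom{2D}{D}$, and let $e_1$ be an integer with $2^{e_1}>(D+1)B(D,b,D)$.
Then $M_e=M_{e+1}$ for all $e \ge L+e_1$.
\end{prop}

\begin{proof}
The sequence is decreasing, and each $M_e$ is generated in degree at most $D$ by Lemma \ref{root basic} (1).
Let $|T| \le D$.
The vectors of degree at most $D$ in $S_T^b$ form a $K_T$-space of dimension at most $L$, so $M_eS_T=M_{e+1}S_T$ for some $e \le L$.
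Since Frobenius roots commute with localization, this equality persists for all larger $e$.
Thus $M_{L+1}$ and $M_L$ agree in codimension $D$.

Set $q:=p^{e_1}$ and $G:=U^{[q/p]}\cdots U^{[p]}U$.
Then $G$ has degree at most $(q-1)D$, and Lemma \ref{root basic} (2) gives $M_{e+e_1}=(GM_e)^{[1/q]}$ for all $e$.
By the choice of $e_1$, we have
\[
qD<(D+1)\bigl(q-B(D,b,D)\bigr).
\]
Proposition \ref{stability} now yields $M_{L+1+e_1}=M_{L+e_1}$, and the sequence is constant from that point on.
\end{proof}

\begin{cor}[Theorem \ref{intro HSL} (1)]\label{level}
The level of a polynomial $f \in S$ of degree $d \ge 1$ is at most
\[
\binom{2d}{d}+\bigl\lfloor \log_2\bigl((d+1)B(d,1,d)\bigr) \bigr\rfloor+2=O(4^d).
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{chain} with $b=1$, $D=d$ and $U=f^{p-1}$, so that $M_e=(f^{p^e-1})^{[1/p^e]}$.
If $e$ is the displayed integer, then $M_{e-1}=M_e$.
We conclude as in \cite{AMBL05}.
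We have
\[
f^{p^e-p} \in M_{e-1}^{[p^e]}=M_e^{[p^e]}=\mathrm{End}_{S^{p^e}}(S)\cdot f^{p^e-1},
\]
so some $S^{p^e}$-linear operator sends $f^{p^e-1}$ to $f^{p^e-p}$.
Dividing by $f^{p^e}$, we see that it sends $1/f$ to $1/f^p$.
Finally, $\log_2B(d,1,d)=O(2^d d\log(2d))$.
\end{proof}

For arbitrary ideals we use the theorem of Ananyan and Hochster \cite[Theorem B]{AH20}.
It states that $m$ forms of degree at most $d$ over an algebraically closed field lie in a subalgebra generated by a regular sequence of forms of degree at most $d$, whose length is bounded in terms of $m$ and $d$ only.

\begin{lem}\label{Ext bound}
Given $m$ and $d$, there is a positive integer $D_0$ with the following property.
If $I \subseteq S$ is generated by $m$ forms of positive degree at most $d$, then every $\Ext^j_S(S/I,S)$ is generated by at most $D_0$ homogeneous elements, with degrees in $[-D_0,D_0]$.
\end{lem}

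\begin{proof}
The number and the degrees of minimal generators are unchanged by field extension, so we may assume that $k$ is algebraically closed.
Let $A \subseteq S$ be the subalgebra given by \cite{AH20}.
It is a polynomial ring in a bounded number of variables, each of weight at most $d$, and $S$ is free over $A$.
If $I_0 \subseteq A$ is the ideal generated by the same $m$ forms, then
\[
\Ext^j_S(S/I,S)=\Ext^j_A(A/I_0,A) \otimes_A S.
\]
The minimal graded resolution of $A/I_0$ has bounded length.
Repeated use of Theorem \ref{Hermann} bounds its ranks and its twists.
One more application bounds the number and the degrees of generators of the cycles in the dual complex.
None of these bounds involves $k$ or $n$.
\end{proof}

\begin{thm}[Theorem \ref{intro HSL} (2)]\label{HSL}
Given positive integers $m,d$, there is an integer $e$ with the following property.
Let $R=S/I$, where $I$ is generated by $m$ polynomials of degree at most $d$, and let $\p$ be a prime of $R$.
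Then every element of $H^i_\p(R_\p)$ that is killed by some power of Frobenius is killed by $F^e$.
\end{thm}

\begin{proof}
Let $\widetilde{R}$ be the graded ring defined by homogenizing the generators to degree $d$.
Then $\widetilde{R}[x_0^{-1}] \cong R[x_0^{\pm 1}]$.
The localization of this ring at the extension of $\p$ is faithfully flat over $R_\p$, and $\p$ generates its maximal ideal.
Hence its local cohomology contains that of $R_\p$, compatibly with Frobenius.
We may therefore assume that the generators of $I$ are forms of degree $d$.

Fix $j$ and set $E:=\Ext^j_S(R,S)$.
The surjection $S/I^{[p]} \to R$ induces a map of degree zero
\[
\beta:E \to \Ext^j_S(S/I^{[p]},S)=F^*E.
\]
Let $\Tr$ be a generator of the $F_*S$-module $\Hom_S(F_*S,S)$.
The Frobenius map of $R$ factors as $R \to R \otimes_S F_*S \to F_*R$.
Applying $\Ext^j_S(-,S)$ to this factorization gives
\[
\kappa:F_*E \xrightarrow{\ F_*\beta\ } F_*F^*E=E \otimes_S F_*S \xrightarrow{\ 1 \otimes \Tr\ } E.
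\]
Let $h$ be the height of the preimage of $\p$ in $S$.
By local duality, $H^{h-j}_\p(R_\p)$ is the Matlis dual of $E_\p$, and the Frobenius action on it is dual to $\kappa$ (see \cite{BB11}, \cite{KZh14}).
In particular, the kernel of $F^e$ is the annihilator of the image of $\kappa^e$.
It suffices to bound the index at which these images stabilize.

We may assume that $E \ne 0$.
By Lemma \ref{Ext bound}, there is a surjection $S^b \to E$ with $b \le D_0$, given by homogeneous generators of degrees $a_1,\dots,a_b \in [-D_0,D_0]$.
The corresponding generators of $F^*E$ have degrees $pa_1,\dots,pa_b$.
Hence $\beta$ lifts to a matrix $U$ whose $(u,v)$ entry is zero or a form of degree
\[
a_v-pa_u \le (p+1)D_0 \le 3(p-1)D_0.
\]
For any submodule $M \subseteq S^b$, applying $\Tr$ coordinatewise to $F_*M$ gives $M^{[1/p]}$.
Thus the image of $\kappa^e$ is the image in $E$ of the module $M_e$ of Proposition \ref{chain}.
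That proposition, with $D=3D_0$, gives the required bound.
\end{proof}

\end{document}
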